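\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{{\rm D}}
\newcommand{\s}{{\rm S}}
\newcommand{\m}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\eeta}{{\boldsymbol\eta}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\loc}{{\rm loc}}

\title{Independence on $p$ of weak upper gradients\\ without the heat flow}
\author{Claude}
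\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{130mm}{\small
\textbf{Abstract}: We give an elementary proof of the theorem of Gigli and Han that minimal $p$-weak upper gradients on $\RCD(K,\infty)$ spaces do not depend on $p\in(1,\infty)$. Curvature enters only through a density bound along $W_2$-geodesics, so the proof also applies to geodesic $\CD(K,\infty)$ spaces.

\medskip
\textbf{Keywords}: Weak upper gradient, test plan, displacement interpolation, truncation method.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}
On a metric measure space $(X,\sfd,\m)$, each exponent $p\in(1,\infty)$ has its own Sobolev class $\s^p(X)$ and its own minimal weak upper gradient $|\D f|_p$. In general these are really different. A function with $|\D f|_p\in L^q(X)$ may fail to be in $\s^q(X)$, see \cite{AGS13}, and when it is in $\s^q(X)$ the two gradients may disagree, see \cite{DMS15}. The work of Cheeger \cite{Cheeger} excludes such disagreement on doubling spaces with a $(1,1)$-Poincar\'e inequality.

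Gigli and Han \cite{GH} excluded both phenomena on $\RCD(K,\infty)$ spaces, which need not be doubling. They proved that for all $p,q\in(1,\infty)$
\begin{equation}\label{eq:main}
f\in\s^p_\loc(X),\quad |\D f|_p\in L^q_\loc(X)
\quad\Rightarrow\quad
f\in\s^q_\loc(X),\quad |\D f|_q=|\D f|_p\ \ \m\text{-a.e.}
\end{equation}
Their proof regularizes $f$ by the heat flow. It relies on Savar\'e's self-improvement of the Bakry--\'Emery estimate \cite{Savare}, on the $L^\infty$-to-Lipschitz regularization, on the density in energy of Lipschitz functions \cite{AGS13}, and on the existence of $W_2$-geodesics with bounded density \cite{Rajala}. Later Gigli and Nobili \cite{GN} obtained the independence on $p$ without heat flow, by polygonal approximation of test plans, under their Bounded Interpolation Property. That property asks for density bounds along $W_r$-geodesics for every $r\in(1,\infty)$, whereas the curvature condition directly provides them only for $r=2$.

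The purpose of this note is to prove \eqref{eq:main} from the density bound along $W_2$-geodesics alone. That bound has a proof of a few lines, which we include. Beyond it we need only the basic calculus rules for weak upper gradients and standard measure theory. No approximation of $f$ by more regular functions, and no approximation of test plans, is involved.

The idea is the following. If a coupling moves points by at most $\delta$, the $W_2$-optimal coupling with the same marginals moves them by at most $\delta$ only on average, and its long geodesics appear to be an obstacle. But if all the mass goes from $\{f\le a\}$ to $\{f\ge a+h\}$, then every geodesic has to cross the strip $\{a<f<a+h\}$, and the long ones can be ignored. Averaging over $a$ gives a weak-type estimate for the increments of $f$ (Proposition \ref{prop:weak}) in which no exponent appears. Applied to the dyadic increments along a test plan, it gives the result.

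Several ingredients are borrowed. Rajala \cite{Rajala} transported sublevel sets to superlevel sets with bounded density in order to prove local Poincar\'e inequalities. Cutting a function into strips is Maz'ya's truncation method, see \cite{Hajlasz}. Splitting a function at height $\lambda$ and integrating in $\lambda$ is the classical proof of the maximal theorem. The time discretization of test plans follows \cite{Lisini,GN}; see also \cite{NRV}. For related level-set estimates on increments, on doubling spaces with a Poincar\'e inequality, see \cite{DMSq,HYYZ}.

The paper \cite{GH} ends with a remark on $BV$ functions on proper spaces. That remark is separate from \eqref{eq:main} and is not treated here.

\section{Preliminaries}

\subsection{Sobolev classes}
Throughout, $(X,\sfd)$ is complete and separable and $\m$ is a non-negative Borel measure, finite on bounded sets. We write $p'$ for the exponent conjugate to $p$, we set $\e_t(\gamma):=\gamma_t$, and we denote by $A^r:=\{x:\sfd(x,A)\le r\}$ the closed $r$-neighbourhood of a set $A$. The space $L^p_\loc(X)$ consists of the functions that are $p$-integrable on bounded sets. The definitions below are those used in \cite{GH}.

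\begin{definition}[Test plans and Sobolev classes]
Let $p\in(1,\infty)$. A \emph{$p'$-test plan} is a Borel probability measure $\ppi$ on $C([0,1],X)$, concentrated on absolutely continuous curves, such that for some $c>0$
\[
(\e_t)_\sharp\ppi\le c\,\m\quad\forall t\in[0,1],
\qquad
\iint_0^1|\dot\gamma_t|^{p'}\,\d t\,\d\ppi(\gamma)<\infty .
\]
A Borel function $f:X\to\R$ is in $\s^p(X)$ if it has a \emph{$p$-weak upper gradient}, that is, a non-negative $G\in L^p(X)$ with
\begin{equation}\label{eq:wug}
\int|f(\gamma_1)-f(\gamma_0)|\,\d\ppi(\gamma)\le\iint_0^1G(\gamma_t)|\dot\gamma_t|\,\d t\,\d\ppi(\gamma)
\end{equation}
for all $p'$-test plans $\ppi$.
\end{definition}

Normalized restrictions of test plans are test plans. Hence \eqref{eq:wug} also holds without the integration in $\ppi$, for $\ppi$-a.e.\ $\gamma$. We use three standard facts, see \cite[Section 5]{AGS13} and \cite[Section 2.1]{GN}.
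\begin{itemize}
\item \emph{Minimality.} Every $f\in\s^p(X)$ has a $p$-weak upper gradient $|\D f|_p$ that is $\m$-a.e.\ below any other.
\item \emph{Locality.} If $f,g\in\s^p(X)$, then $|\D f|_p=|\D g|_p$ $\m$-a.e.\ on $\{f=g\}$.
\item \emph{Leibniz rule.} If $f,g\in\s^p(X)$ are bounded, then $fg\in\s^p(X)$ and $|\D(fg)|_p\le|f||\D g|_p+|g||\D f|_p$ $\m$-a.e.
\end{itemize}
Truncations of $f\in\s^p(X)$ are in $\s^p(X)$ by \eqref{eq:wug}, and locality gives, for $a<b$,
\begin{equation}\label{eq:trunc}
\big|\D\min\{\max\{f,a\},b\}\big|_p=\one_{\{a<f<b\}}|\D f|_p\qquad\m\text{-a.e.}
\end{equation}

\begin{definition}[Local Sobolev classes]
A \emph{cut-off} is a Lipschitz function with bounded support. We write $f\in\s^p_\loc(X)$ if $\chi f\in\s^p(X)$ for every cut-off $\chi$, and we then set $|\D f|_p:=|\D(\chi f)|_p$ $\m$-a.e.\ on $\{\chi=1\}$.
\end{definition}

For such $f$ and $\chi$ we have
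\begin{equation}\label{eq:leibniz}
|\D(\chi f)|_p\le\one_{{\rm supp}\,\chi}\big(|\chi||\D f|_p+{\rm Lip}(\chi)|f|\big)\qquad\m\text{-a.e.}
\end{equation}
To see this, take a cut-off $\tilde\chi$ equal to $1$ on ${\rm supp}\,\chi$, apply the Leibniz rule to $\chi$ and the truncations of $\tilde\chi f$, and use locality.

\subsection{Displacement interpolation on $\RCD(K,\infty)$ spaces}
For the rest of the note $(X,\sfd,\m)$ is an $\RCD(K,\infty)$ space, and $K^-:=\max\{-K,0\}$. Let $\Ent(\mu):=\int\rho\log\rho\,\d\m$ if $\mu=\rho\m$, and $\Ent(\mu):=+\infty$ if $\mu\not\ll\m$. We use only the following property, see \cite{AGS14,AGMR,DS}: two probability measures $\mu_0,\mu_1$ with bounded support and finite entropy are joined by a $W_2$-geodesic, and along every such geodesic
\begin{equation}\label{eq:convex}
\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\,\Ent(\mu_1)-\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1).
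\end{equation}

An \emph{optimal geodesic plan} is a finite measure $\eeta$ on the constant speed geodesics $\gamma:[0,1]\to X$ such that $(\e_0,\e_1)_\sharp\eeta$ is an optimal coupling for the cost $\sfd^2$. The $W_2$-geodesics are exactly the curves $t\mapsto(\e_t)_\sharp\eeta$ with $\eeta$ an optimal geodesic plan of mass one \cite{Lisini}. Restrictions of optimal plans are optimal \cite[Theorem 4.6]{Villani}.

The next statement and its proof are known, compare \cite[Proposition 3.3]{AGS14} and \cite{Rajala}.

\begin{proposition}[Bounded interpolation]\label{prop:interp}
Let $\mu_0,\mu_1\le c\,\m$ be measures of the same positive mass, both concentrated on a set of diameter at most $R$. Then there is an optimal geodesic plan $\eeta$ from $\mu_0$ to $\mu_1$ with
\[
(\e_t)_\sharp\eeta\le c\,e^{K^-R^2/8}\,\m\qquad\forall t\in[0,1].
\]
\end{proposition}
\begin{proof}
By homogeneity we may take the mass to be $1$. Let $\eeta$ be an optimal geodesic plan from $\mu_0$ to $\mu_1$. Fix $t$ and a Borel set $E$ with $\theta:=\eeta(\gamma_t\in E)>0$, and consider the normalized restriction of $\eeta$ to $\{\gamma_t\in E\}$. Its marginals at times $0$ and $1$ are bounded by $(c/\theta)\m$. Its marginal at time $t$ is concentrated on $E$, so by Jensen's inequality has entropy at least $-\log\m(E)$. Thus \eqref{eq:convex} gives $-\log\m(E)\le\log(c/\theta)+K^-R^2/8$, which is the claim.
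\end{proof}

\section{Proof of the main result}
We first estimate the increments of a Sobolev function along an arbitrary coupling with bounded marginals.

\begin{proposition}[Weak-type estimate]\label{prop:weak}
Let $p\in(1,\infty)$, $f\in\s^p(X)$ and $G:=|\D f|_p$. Let $B\subset X$ be bounded, and let $\alpha$ be a Borel measure concentrated on $B\times B$ whose marginals are bounded by $c\,\m$. Then for every Borel set $A\subset X$ and all $\delta,\lambda>0$, $\kappa>1$,
\[
\alpha\big(x\in A,\ \sfd(x,y)\le\delta,\ |f(y)-f(x)|>\kappa^2\lambda\delta\big)
\le\frac{C_\kappa}{\lambda}\int_{A^{\kappa\delta}}(G-\lambda)^+\,\d\m,
\]
where $C_\kappa:=2C\kappa/(\kappa-1)^2$ and $C:=c\,e^{K^-{\rm diam}(B)^2/8}$.
\end{proposition}
\begin{proof}
Put $r:=\kappa\delta$ and $h:=\lambda r$. For $a\in\R$ let
\begin{align*}
E_a&:=\{(x,y):\ x\in A,\ \sfd(x,y)\le\delta,\ f(x)\le a,\ f(y)\ge a+h\},\\
G_a&:=\one_{\{a<f<a+h\}}\,(G-\lambda)^+.
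\end{align*}
Suppose that $\alpha(E_a)>0$. Let $\eeta$ be the plan given by Proposition \ref{prop:interp} for the two marginals of $\alpha|_{E_a}$. It has mass $\alpha(E_a)$ and, once normalized, it is a $p'$-test plan. Write $\ell(\gamma):=\sfd(\gamma_0,\gamma_1)$. Optimality gives $\int\ell^2\,\d\eeta\le\delta^2\alpha(E_a)$, whence
\begin{equation}\label{eq:length}
\int\ell\,\d\eeta\le\delta\,\alpha(E_a).
\end{equation}

For $\eeta$-a.e.\ $\gamma$ we have $\gamma_0\in A$, $f(\gamma_0)\le a$ and $f(\gamma_1)\ge a+h$. The truncation of $f$ at the levels $a$ and $a+h$ therefore increases by $h=\lambda r$ from $\gamma_0$ to $\gamma_1$. By \eqref{eq:trunc} its minimal weak upper gradient is at most $\lambda+G_a$. Hence, for $\eeta$-a.e.\ $\gamma$,
\[
\lambda\big(r-\ell(\gamma)\big)\le\ell(\gamma)\int_0^1G_a(\gamma_t)\,\d t,
\]
and consequently
\[
\lambda\big(r-\ell(\gamma)\big)\le r\int_0^1(\one_{A^r}G_a)(\gamma_t)\,\d t.
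\]
Indeed, if $\ell(\gamma)\le r$ then $\gamma$ stays in $A^r$, and otherwise the left-hand side is negative. Integrating against $\eeta$, and using \eqref{eq:length} and $(\e_t)_\sharp\eeta\le C\m$, we obtain
\begin{equation}\label{eq:strip}
\alpha(E_a)\le\frac{C\kappa}{(\kappa-1)\lambda}\int_{A^r}G_a\,\d\m .
\end{equation}
This is trivially true also when $\alpha(E_a)=0$.

Now integrate \eqref{eq:strip} over $a\in\R$. On the right, $\int_\R G_a\,\d a=h\,(G-\lambda)^+$. On the left, a pair with $x\in A$, $\sfd(x,y)\le\delta$ and $f(y)-f(x)>\kappa h$ lies in $E_a$ for all $a\in[f(x),f(y)-h]$, an interval longer than $(\kappa-1)h$. So the set of these pairs has $\alpha$-measure at most $\frac{C_\kappa}{2\lambda}\int_{A^r}(G-\lambda)^+\,\d\m$. Since $\kappa h=\kappa^2\lambda\delta$, adding the same bound for $-f$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:global}
Let $p,q\in(1,\infty)$ and let $f\in\s^p(X)$ with $|\D f|_p\in L^q(X)$. Then $f\in\s^q(X)$ and $|\D f|_q=|\D f|_p$ $\m$-a.e.
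\end{proposition}
\begin{proof}
It suffices to show that $G:=|\D f|_p$ is a $q$-weak upper gradient of $f$. Then $|\D f|_q\le|\D f|_p$, so $|\D f|_q\in L^p(X)$, and the opposite inequality follows by exchanging $p$ and $q$.

Let $\ppi$ be a $q'$-test plan, with $(\e_t)_\sharp\ppi\le c\,\m$. In proving \eqref{eq:wug} we may assume, by restriction and monotone convergence, that its curves lie in a bounded set $B$. Let $\PP$ be the product of $\ppi$ and the Lebesgue measure on $[0,1)$. Denote by $[t_n^-,t_n^+)$ the dyadic interval of length $2^{-n}$ containing $t$, and define
\[
Q_n(\gamma,t):=2^n\big|f(\gamma_{t_n^+})-f(\gamma_{t_n^-})\big|,
\qquad
w_n(\gamma,t):=2^n\int_{t_n^-}^{t_n^+}|\dot\gamma_u|\,\d u .
\]
By the triangle inequality,
\begin{equation}\label{eq:layer}
\int|f(\gamma_1)-f(\gamma_0)|\,\d\ppi\le\int Q_n\,\d\PP=\int_0^\infty\PP(Q_n>\tau)\,\d\tau,
\end{equation}
and we shall pass to the limit in the last integral.

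The $w_n$ are the dyadic averages of $|\dot\gamma_t|\in L^{q'}(\PP)$. Thus $w_n\to|\dot\gamma_t|$ $\PP$-a.e., and $w:=\sup_nw_n\in L^{q'}(\PP)$ by Doob's maximal inequality. The law of $(\gamma_{t_n^-},\gamma_{t_n^+})$ under $\PP$ has marginals bounded by $c\,\m$. Where $w_n\le s$, the points $\gamma_{t_n^-},\gamma_t,\gamma_{t_n^+}$ are within $\delta:=2^{-n}s$ of each other. Applying Proposition \ref{prop:weak} to this law and to the set $A^\delta$, we get
\begin{equation}\label{eq:key}
\PP\big(\gamma_t\in A,\ w_n\le s,\ Q_n>\kappa^2\lambda s\big)
\le\frac{C_\kappa}\lambda\int_{A^{(1+\kappa)2^{-n}s}}(G-\lambda)^+\,\d\m
\end{equation}
for all Borel $A$, all $s,\lambda>0$ and all $\kappa>1$, with $C_\kappa$ independent of $n$. We use this estimate twice.

\emph{Domination.} The choices $A=X$, $\kappa=2$, $s=\tau^{1/q'}$ and $\lambda=\tau^{1/q}$ give
\[
\PP(Q_n>4\tau)\le\PP(w^{q'}>\tau)+C_2\,\tau^{-1/q}\int_{\{G^q>\tau\}}G\,\d\m .
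\]
The right-hand side does not depend on $n$. Its integral over $\tau\in(0,\infty)$ equals $\int w^{q'}\,\d\PP+C_2\,q'\int G^q\,\d\m$, which is finite.

\emph{Limit.} Fix $\tau>0$. Take $\lambda,s>0$ with $\lambda s<\tau$ and a compact set $A\subset\{G\le\lambda\}$, and put
\[
F:=\{(\gamma,t):\ \gamma_t\in A,\ |\dot\gamma_t|<s\}.
\]
Choose $\kappa$ so that $\kappa^2\lambda s=\tau$. As $n\to\infty$, the right-hand side of \eqref{eq:key} tends to $\frac{C_\kappa}{\lambda}\int_A(G-\lambda)^+\,\d\m=0$, because $A$ is closed and $(G-\lambda)^+\in L^1(X)$. Moreover $\PP(F\cap\{w_n>s\})\to0$. Hence $\PP(F\cap\{Q_n>\tau\})\to0$.

Countably many such sets $F$ cover $\{G(\gamma_t)|\dot\gamma_t|<\tau\}$ up to a $\PP$-null set: take $\lambda,s$ rational, exhaust $\{G\le\lambda\}$ by compact sets up to an $\m$-null set, and recall that $(\e_t)_\sharp\ppi\le c\,\m$. Therefore
\[
\limsup_{n\to\infty}\PP(Q_n>\tau)\le\PP\big(G(\gamma_t)|\dot\gamma_t|\ge\tau\big).
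\]

Thanks to the domination, the reverse Fatou lemma applies in \eqref{eq:layer} and yields
\[
\int|f(\gamma_1)-f(\gamma_0)|\,\d\ppi\le\int_0^\infty\PP\big(G(\gamma_t)|\dot\gamma_t|\ge\tau\big)\,\d\tau=\iint_0^1G(\gamma_t)|\dot\gamma_t|\,\d t\,\d\ppi .\qedhere
\]
\end{proof}

\begin{theorem}[Gigli--Han]\label{thm:main}
Let $(X,\sfd,\m)$ be an $\RCD(K,\infty)$ space and let $p,q\in(1,\infty)$. If $f\in\s^p_\loc(X)$ and $|\D f|_p\in L^q_\loc(X)$, then $f\in\s^q_\loc(X)$ and
\[
|\D f|_q=|\D f|_p\qquad\m\text{-a.e.}
\]
\end{theorem}
\begin{proof}
We first check that $f\in L^q_\loc(X)$. Let $B$ be a ball of positive measure, let $\delta>{\rm diam}(B)$, and take a cut-off $\chi$ equal to $1$ on $B^{2\delta}$. Proposition \ref{prop:weak}, applied to $\chi f$ with $\alpha=\m|_B\otimes\m|_B$, $A=B$ and $\kappa=2$, gives
\[
\alpha\big(|f(y)-f(x)|>4\lambda\delta\big)\le\frac{C_2}\lambda\int_{B^{2\delta}}(|\D f|_p-\lambda)^+\,\d\m\qquad\forall\lambda>0.
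\]
Multiplying by $\lambda^{q-1}$ and integrating in $\lambda$, we bound $\int|f(y)-f(x)|^q\,\d\alpha$ by a constant times $\int_{B^{2\delta}}|\D f|_p^q\,\d\m<\infty$. By Fubini's theorem $f\in L^q(B)$.

Now let $\chi$ be any cut-off. By \eqref{eq:leibniz} we have $|\D(\chi f)|_p\in L^q(X)$. Proposition \ref{prop:global} then shows that $\chi f\in\s^q(X)$ and $|\D(\chi f)|_q=|\D(\chi f)|_p$ $\m$-a.e., which proves the theorem.
\end{proof}

\begin{remark}[The case of $\CD(K,\infty)$ spaces]
The $\RCD$ condition was used only through Proposition \ref{prop:interp}, and the value of the constant there played no role. By \cite[Theorem 1.3]{Rajala}, that proposition holds, with $e^{K^-R^2/12}$ in place of $e^{K^-R^2/8}$, on every complete, separable, geodesic $\CD(K,\infty)$ space in the sense of Sturm. Hence Theorem \ref{thm:main} holds on all such spaces, with no assumption of infinitesimal Hilbertianity or non-branching. We have not found this extension in the literature.

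Furthermore, optimality served only to obtain \eqref{eq:length}, which follows just as well from optimality for the cost $\sfd^r$ with any $r\ge1$. So bounded interpolation for a single transport exponent already implies \eqref{eq:main} for all $p$ and $q$.
\end{remark}

\end{document}
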